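\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\bu{{\mathbf u}}
\def\ep{{\mathbf{e}}_p}
\def\mand{\qquad\text{and}\qquad}

\begin{document}

\title[Exponential sums over subgroups]{Exponential sums over multiplicative subgroups of prime fields via clique counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every subgroup $\cH\subseteq\F_p^*$ of order $H$ with $p^{1/4}<H<p^{1/2}$ satisfies
$$
\max_{(a,p)=1}\left|\sum_{x\in\cH}\exp(2\pi i ax/p)\right|\le H^{1-49/2160+o(1)}.
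$$
The saving $49/2160$ is more than twice the saving $31/2880$ of Di~Benedetto, Garaev, Garcia, Gonzalez-Sanchez, Shparlinski and Trujillo (2020). The proof also yields bounds for the additive energies of $\cH$ and for double sums over a subgroup and an interval.
\end{abstract}

\maketitle

\section{Introduction}

For a prime $p$, put $\ep(z)=\exp(2\pi i z/p)$. Given a subgroup $\cH\subseteq\F_p^*$ of order $H$, we study the sums
$$
S_a(\cH)=\sum_{x\in\cH}\ep(ax),\qquad a\in\F_p^*.
$$
Their even moments are governed by the number $T_m(\cH)$ of solutions of
$$
h_1+\cdots+h_m=h_{m+1}+\cdots+h_{2m},\qquad h_1,\ldots,h_{2m}\in\cH.
$$

The classical bound $|S_a(\cH)|\le p^{1/2}$ says nothing when $H<p^{1/2}$. With Stepanov's method, Heath-Brown and Konyagin~\cite{HBK} obtained a power saving for $H>p^{1/3+\varepsilon}$, and Konyagin~\cite{Kon} did so for $H>p^{1/4+\varepsilon}$. Later refinements for $H<p^{1/2}$ include
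\begin{equation}\label{eq:old}
|S_a(\cH)|\le H^{1/2}p^{1/6+o(1)}\mand |S_a(\cH)|\le H^{7/9}p^{1/18+o(1)}.
\end{equation}
The first is due to Shkredov~\cite{S2014}. The second follows from the method of~\cite{Kon} and the bound on $T_3(\cH)$ of Murphy, Rudnev, Shkredov and Shteinikov~\cite{MRSS}.

Bourgain, Glibichuk and Konyagin~\cite{BGK} showed that there is a power saving whenever $H>p^\varepsilon$. At $H=p^{1/4}$, where both bounds in~\eqref{eq:old} are trivial, an explicit saving was given by Bourgain and Garaev~\cite{BG}. It was improved by Di~Benedetto, Garaev, Garcia, Gonzalez-Sanchez, Shparlinski and Trujillo~\cite[Theorem~3.1]{DGGGST}, who proved for $p^{1/4}<H<p^{1/2}$ that
\begin{equation}\label{eq:source}
|S_a(\cH)|\le H^{2689/2880}p^{1/72+o(1)}\le H^{1-31/2880+o(1)}.
\end{equation}
We know of no better bound in the literature at $H=p^{1/4}$. Here we improve~\eqref{eq:source} in its whole range, and at the endpoint we raise the saving
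$$
\text{from}\quad 31/2880=0.01076\ldots\quad\text{to}\quad 49/2160=0.02268\ldots.
$$

The proof of~\eqref{eq:source} goes through trilinear sums. We instead compare the set of $a$ with $|S_a(\cH)|\ge\alpha H$ and the corresponding set at level $\alpha^2$. Roughly speaking, we show that the second is larger by a factor $H^{32/45}$. For comparison, Shkredov's iteration~\cite{S2019} for $T_m(\cH)$ gains $H^{1/2}$ each time $m$ is doubled.

Our geometric input is the Szemer\'edi--Trotter theorem over $\F_p$, recently proved by Lewko~\cite{Lew} and by Miao and Xie~\cite{MX}. Counting triangles in a Cayley graph with this theorem gives a gain of $H^{2/3}$. That step adapts the third energy argument of Schoen and Shkredov~\cite{SS}, in the form which gives the exponent $5/3$ for real difference sets in~\cite{MRSS}. The main new ingredient, which takes us beyond $2/3$, is an upper bound for the number of cliques on six vertices (Lemma~\ref{lem:K6}).

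As in~\cite{DGGGST,G2019}, we also treat the double sums
$$
S_a(\cN,\cH)=\sum_{n\in\cN}\left|\sum_{x\in\cH}\ep(anx)\right|,\qquad a\in\F_p^*,
$$
where $\cN$ is an interval of $N<p$ consecutive integers.

\section{Notation}

We write $A\ll B$ or $B\gg A$ if $|A|\le cB$ for a constant $c$. We write $A\lesssim B$ or $B\gtrsim A$ if $|A|\le c(\varepsilon)p^{\varepsilon}B$ for every $\varepsilon>0$. All constants may depend on the integer $k$ in our theorems.

A set $\cD\subseteq\F_p^*$ is called \emph{invariant} if $-\cD=\cD$ and $h\cD=\cD$ for all $h\in\cH$. A nonempty invariant set has at least $H$ elements. A subset of $\F_p$ is called \emph{small} if it has at most $pH^{-1/2}$ elements. For $\cX\subseteq\F_p$ we put
$$
E_n(\cX)=\sum_{x\in\F_p}|\cX\cap(x+\cX)|^n.
$$
This is the number of ordered pairs of $n$-tuples from $\cX^n$ which are translates of each other.

\section{Our results}

For an integer $k\ge1$, let
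$$
q_k=6\cdot2^k\mand \sigma_k=\frac83+\frac{32}{45}(k-1).
$$

\begin{theorem}\label{thm:single}
Fix $k\ge1$. If $\cH\subseteq\F_p^*$ is a subgroup of order $H<p^{1/2}$, then
$$
\max_{(a,p)=1}|S_a(\cH)|\lesssim H\left(\frac{p}{H^{1+\sigma_k}}\right)^{1/q_k}.
$$
\end{theorem}

The cases $k=1,2,3$ give, respectively, the bounds
$$
H^{25/36}p^{1/12},\qquad H^{883/1080}p^{1/24},\qquad H^{1931/2160}p^{1/48}.
$$
The third is stronger than~\eqref{eq:source} throughout $p^{1/4}<H<p^{1/2}$, and in this range it implies
$$
\max_{(a,p)=1}|S_a(\cH)|\lesssim H^{1-49/2160}.
$$
The smaller of the first two improves both bounds in~\eqref{eq:old} for $p^{1/4}<H<p^{3/7-\varepsilon}$. For example, at $H=p^{1/3}$ the saving increases from $1/18$ to $31/540$.

Theorem~\ref{thm:single} is still far from the square-root cancellation conjectured in~\cite{MVW}. It also falls short of the bound $H^{7/8+o(1)}$ at $H=p^{1/4}$, which would follow from the expected estimate $T_4(\cH)\lesssim H^4$. For the energies we prove the following.

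\begin{theorem}\label{thm:energy}
Fix $k\ge1$ and let $m=q_k/2$. Suppose that $H<p^{1/2}$ if $k=1$, and that $H\le p^{6/17}$ if $k\ge2$. Then
$$
T_m(\cH)-\frac{H^{2m}}{p}\lesssim H^{2m-\sigma_k}.
$$
\end{theorem}

To state the bound for double sums, we take from~\cite{DGGGST} the quantity
$$
\Gamma(\cN,\cH)=1+\frac HN+\frac{NH}{p}+\frac{H^{3/4}}{p^{1/4}}.
$$

\begin{theorem}\label{thm:double}
Let $k$ and $H$ be as in Theorem~\ref{thm:energy}, and suppose that $\cN$ contains no multiple of $p$. Then
$$
S_a(\cN,\cH)\lesssim NH\left(\frac{p\,\Gamma(\cN,\cH)}{NH^{1+\sigma_k}}\right)^{1/q_k}.
$$
\end{theorem}

For $k=2$ this has the shape of~\cite[Theorem~3.3]{DGGGST}, with $H^{4+17/45}$ in place of $H^{3+31/40}$. When $N,H=p^{1/4+o(1)}$ it gives $S_a(\cN,\cH)\lesssim N^{2-31/540}$, against $N^{2-31/960}$ there.

\section{Tools}

Three results are quoted without proof. The first is the incidence theorem of Lewko~\cite[Theorem~1]{Lew}; see also~\cite{MX}.

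\begin{lemma}\label{lem:ST}
The number of incidences between $m$ points and $n$ lines in $\F_p^2$ is
$$
\ll (mn)^{2/3}+m+n+mn/p.
$$
\end{lemma}

The second is~\cite[Corollary~7]{MRSS}, as stated in~\cite[Lemma~4.3]{DGGGST}.

\begin{lemma}\label{lem:T3}
If $H<p^{1/2}$, then $T_3(\cH)\lesssim H^4$.
\end{lemma}

The third is due to Garaev~\cite[Corollary~1]{G2019}; see~\cite[Lemma~4.4]{DGGGST}. It is used only for Theorem~\ref{thm:double}.

\begin{lemma}\label{lem:J}
The congruence $n_1h_1\equiv n_2h_2\pmod p$ has $\lesssim NH\,\Gamma(\cN,\cH)$ solutions with $n_1,n_2\in\cN$ and $h_1,h_2\in\cH$.
\end{lemma}

Lemma~\ref{lem:ST} enters only through a standard third moment estimate.

\begin{lemma}\label{lem:cubic}
For small sets $\cA,\cB\subseteq\F_p$ we have
\begin{equation}\label{eq:cubic}
\sum_{h\in\cH}\sum_{x\in\F_p}|\cA\cap(x+h\cB)|^3\lesssim|\cA|^2|\cB|^2+H|\cA||\cB|.
\end{equation}
If $\cA$ is small and $\cD$ is small and invariant, then
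\begin{equation}\label{eq:cubicinv}
\sum_{x\in\F_p}|\cA\cap(x+\cD)|^3\lesssim|\cA|^2|\cD|^2H^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $m=|\cA||\cB|\le p^2/H$ and $r(h,x)=|\cA\cap(x+h\cB)|$. Then $r(h,x)$ is the number of points $(u,v)\in\cB\times\cA$ on the line $v=x+hu$. These lines are distinct, $r(h,x)\le m^{1/2}$, and $\sum_{h,x}r(h,x)=Hm$.

Let $C$ be a large absolute constant. The terms with $r(h,x)<C(1+m/p)$ contribute
$$
\ll(1+m^2/p^2)Hm\le Hm+m^2
$$
to~\eqref{eq:cubic}. For $C(1+m/p)\le\tau\le m^{1/2}$, Lemma~\ref{lem:ST} shows that the number of lines with $r(h,x)\ge\tau$ is $\ll m^2/\tau^3+m/\tau\ll m^2/\tau^3$. Summing over dyadic values of $\tau$ proves~\eqref{eq:cubic}.

If $\cB=\cD$ is invariant, then $r(h,x)$ does not depend on $h$, and either $m=0$ or $m\ge H$. This gives~\eqref{eq:cubicinv}.
\end{proof}

\section{Upper bounds for cliques}

Suppose that an invariant set $\cD_{ij}=\cD_{ji}$ is given for each pair $1\le i<j\le n$. A \emph{clique} is a tuple $(u_1,\ldots,u_n)\in\F_p^n$ with $u_i-u_j\in\cD_{ij}$ for all $i\ne j$. Let $K_n$ be the number of cliques up to translation, or equivalently the number of cliques with $u_1=0$. Relabelling the indices does not change $K_n$.

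\begin{lemma}\label{lem:K3}
If the sets $\cD_{ij}$ are small, then
$$
K_3\lesssim H^{-1/3}\left(|\cD_{12}||\cD_{13}||\cD_{23}|\right)^{2/3}.
$$
\end{lemma}

\begin{proof}
We have $K_3=\sum_{u\in\cD_{12}}|\cD_{13}\cap(u+\cD_{23})|$. Apply the H\"older inequality and~\eqref{eq:cubicinv}.
\end{proof}

To count cliques on six vertices, we fix one triangle and count triangles in its common neighbourhood by means of collinear triples. A related use of collinear triples, for a single set whose differences lie in a subgroup, appears in~\cite{S2016}.

\begin{lemma}\label{lem:K6}
Suppose that the sets $\cD_{ij}$ are small, and put $N_{ij}=\max\{|\cD_{ij}|,H^{5/4}\}$. Then
$$
K_6\lesssim H^{-17/9}\prod_{1\le i<j\le6}N_{ij}^{1/3}.
$$
\end{lemma}

\begin{proof}
For $v\in\{4,5,6\}$ put $R_v=(N_{1v}N_{2v}N_{3v})^{1/3}$, and let
$$
P=(N_{12}N_{13}N_{23})^{1/3}\mand P'=(N_{45}N_{46}N_{56})^{1/3}.
$$
Let $\cT$ be the set of cliques $\bu=(u_1,u_2,u_3)$ on the indices $1,2,3$ with $u_1=0$. Let $\cT'$ be the set of cliques on the indices $4,5,6$ with $u_4=0$. By Lemma~\ref{lem:K3},
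\begin{equation}\label{eq:T}
|\cT|\lesssim P^2H^{-1/3}\mand|\cT'|\lesssim (P')^2H^{-1/3}.
\end{equation}
For $\bu\in\cT$ and $v\in\{4,5,6\}$, consider the small set
$$
\cA_v(\bu)=(u_1+\cD_{1v})\cap(u_2+\cD_{2v})\cap(u_3+\cD_{3v}).
$$

We first fix $v$ and estimate $\Sigma_s=\sum_{\bu\in\cT}|\cA_v(\bu)|^s$ for $s=1,2,3$. Put $\cB(u_2)=\cD_{1v}\cap(u_2+\cD_{2v})$. We apply~\eqref{eq:cubicinv} to the sum over $u_3$, and then the H\"older inequality and~\eqref{eq:cubicinv} to the sum over $u_2$. This gives
\begin{align*}
\Sigma_3&\le\sum_{u_2\in\cD_{12}}\sum_{u_3\in\F_p}|\cB(u_2)\cap(u_3+\cD_{3v})|^3\\
&\lesssim\frac{N_{3v}^2}{H}\sum_{u_2\in\cD_{12}}|\cB(u_2)|^2
\lesssim\frac{N_{3v}^2}{H}\,N_{12}^{1/3}\left(\frac{N_{1v}^2N_{2v}^2}{H}\right)^{2/3}.
\end{align*}
Since $\Sigma_3$ is a sum over translation classes of triangles, the same bound holds after permuting $1,2,3$. The geometric mean of these bounds is
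$$
\Sigma_3\lesssim P^{1/3}R_v^{14/3}H^{-5/3}.
$$
Hence, by the H\"older inequality and~\eqref{eq:T},
\begin{align*}
\Sigma_2&\le|\cT|^{1/3}\Sigma_3^{2/3}\lesssim P^{8/9}R_v^{28/9}H^{-11/9},\\
\Sigma_1&\le|\cT|^{2/3}\Sigma_3^{1/3}\lesssim P^{13/9}R_v^{14/9}H^{-7/9}.
\end{align*}
We also have $\Sigma_1\le R_v^3$, because a pair $(\bu,u_v)$ is determined by the three differences $u_v-u_i\in\cD_{iv}$. Combining the two bounds on $\Sigma_1$ with weights $8/13$ and $5/13$, we get
$$
\Sigma_1\lesssim P^{8/9}R_v^{19/9}H^{-56/117}.
$$
Now $R_v\ge H^{5/4}$ and $\frac12+\frac{11}9-\frac{56}{117}=\frac{97}{78}<\frac54$. Therefore
\begin{equation}\label{eq:nbhd}
\sum_{\bu\in\cT}\left(|\cA_v(\bu)|^2+H^{1/2}|\cA_v(\bu)|\right)\lesssim P^{8/9}R_v^{28/9}H^{-11/9}.
\end{equation}

Next fix $\bu\in\cT$, write $\cA_v=\cA_v(\bu)$, and let $\nu(\bu)$ be the number of extensions of $\bu$ to a clique on all six indices. These are the triples $(u_4,u_5,u_6)\in\cA_4\times\cA_5\times\cA_6$ with $(0,u_5-u_4,u_6-u_4)\in\cT'$.

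The group $\cH$ acts freely on $\cT'$ by dilation, so there are $|\cT'|/H$ orbits. If two extensions correspond to the same orbit, then one is the image of the other under a map $u\mapsto x+hu$ with $x\in\F_p$ and $h\in\cH$. By the Cauchy--Schwarz inequality, the H\"older inequality and~\eqref{eq:cubic},
\begin{align*}
\nu(\bu)^2&\le\frac{|\cT'|}{H}\sum_{h\in\cH}\sum_{x\in\F_p}\prod_{v=4}^6|\cA_v\cap(x+h\cA_v)|\\
&\lesssim\frac{|\cT'|}{H}\prod_{v=4}^6\left(|\cA_v|^4+H|\cA_v|^2\right)^{1/3}.
\end{align*}
In view of~\eqref{eq:T}, this yields
$$
\nu(\bu)\lesssim P'H^{-2/3}\prod_{v=4}^6\left(|\cA_v(\bu)|^2+H^{1/2}|\cA_v(\bu)|\right)^{1/3}.
$$
Summing over $\bu\in\cT$ with the H\"older inequality and~\eqref{eq:nbhd}, we obtain
$$
K_6\lesssim H^{-17/9}P'P^{8/9}(R_4R_5R_6)^{28/27}.
$$
The exponents of the fifteen numbers $N_{ij}$ here add up to $1+\frac89+\frac{28}9=5$. Taking the geometric mean over all permutations of the six indices proves the lemma.
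\end{proof}

\section{Growth of level sets}

We call $f:\F_p\to\mathbb C$ \emph{admissible} if
$$
f(x)=\sum_{y\in\F_p}\mu(y)\,\ep(xy)
$$
for a probability distribution $\mu$ with $\mu(hy)=\mu(y)$ for all $h\in\cH$. Given such an $f$ and $0<\alpha\le1$, we put
$$
\cL(\alpha)=\{x\in\F_p^*:~|f(x)|\ge\alpha\}\mand L(\alpha)=|\cL(\alpha)|.
$$
The sets $\cL(\alpha)$ are invariant.

Our lower bound for cliques combines two known ideas. One is the additive structure of large values used in the proof of the theorem of~\cite{BGK}; see~\cite[Section~6]{Green}. The other is the usual induction which counts cliques in a locally dense graph; compare~\cite{KNRS}.

\begin{lemma}\label{lem:lower}
Let $f$ be admissible, let $n\in\{3,6\}$, and suppose that $\cX=\cL(\alpha)$ has at least $(4/\alpha^2)^{n-1}$ elements. Then there are numbers $\beta_{ij}\ge\alpha^2/4$ such that the sets $\cD_{ij}=\cL(\beta_{ij})$ are nonempty and their clique count $K_n$ satisfies
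$$
\alpha^{2n(n-1)}|\cX|^{2n}\lesssim E_n(\cX)\,K_n\prod_{1\le i<j\le n}\beta_{ij}^2.
$$
\end{lemma}

\begin{proof}
Let $g(x)=|f(x)|$ for $x\in\cL(\alpha^2/4)$, and $g(x)=0$ otherwise. Consider a weight $w:\cX\to[0,1]$ of total mass $W$. Choose $c(u)$ of modulus $1$ with $c(u)f(u)=|f(u)|$. By the Cauchy--Schwarz inequality,
\begin{align*}
\alpha^2W^2&\le\left|\sum_{y\in\F_p}\mu(y)\sum_{u\in\cX}w(u)c(u)\,\ep(uy)\right|^2\\
&\le\sum_{u,v\in\cX}w(u)w(v)|f(u-v)|.
\end{align*}
The terms with $u=v$ contribute at most $W$, and those with $|f(u-v)|<\alpha^2/4$ at most $\alpha^2W^2/4$. So if $W\ge4/\alpha^2$, then
\begin{equation}\label{eq:dense}
\sum_{u,v\in\cX}w(u)w(v)g(u-v)\ge\alpha^2W^2/2.
\end{equation}

We claim that for $1\le s\le n$ and every weight with $W\ge(4/\alpha^2)^{s-1}$,
\begin{equation}\label{eq:Omega}
\Omega_s(w):=\sum_{u_1,\ldots,u_s\in\cX}\prod_iw(u_i)\prod_{i<j}g(u_i-u_j)\gg\alpha^{s(s-1)}W^s.
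\end{equation}
This is trivial for $s=1$. For $s\ge2$, let $w_u(v)=w(v)g(u-v)$, let $W_u$ be the mass of $w_u$, and let $\cU$ be the set of $u\in\cX$ with $W_u\ge\alpha^2W/4$. By~\eqref{eq:dense} we have $\sum_{u\in\cU}w(u)W_u\ge\alpha^2W^2/4$. The inductive hypothesis applies to $w_u$ for each $u\in\cU$, and so
\begin{align*}
\Omega_s(w)\ge\sum_{u\in\cU}w(u)\Omega_{s-1}(w_u)&\gg\alpha^{(s-1)(s-2)}\sum_{u\in\cU}w(u)W_u^{s-1}\\
&\gg\alpha^{(s-1)(s-2)}(\alpha^2W)^{s-2}\alpha^2W^2.
\end{align*}
This proves~\eqref{eq:Omega}.

Now take $s=n$ and $w=1$. The nonzero values of $g$ lie in $[\alpha^2/4,1]$, and $\alpha^2/4\ge1/p$ by hypothesis. We split this range into $O(\log p)$ dyadic intervals for each pair $i<j$. By the pigeonhole principle there are $\beta_{ij}\ge\alpha^2/4$ and a nonempty set $\cG\subseteq\cX^n$ of cliques for the sets $\cL(\beta_{ij})$ such that
$$
|\cG|\prod_{i<j}\beta_{ij}\gtrsim\alpha^{n(n-1)}|\cX|^n.
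$$
The members of $\cG$ fall into at most $K_n$ translation classes. The Cauchy--Schwarz inequality gives $|\cG|^2\le K_nE_n(\cX)$, and the lemma follows.
\end{proof}

With $n=3$ we obtain our first growth estimate.

\begin{lemma}\label{lem:grow3}
Let $f$ be admissible. Suppose that $\cL(\alpha^2/4)$ is small and $L(\alpha)\ge16\alpha^{-4}$. Then there is $\beta\ge\alpha^2/4$ with
$$
L(\beta)\beta^3\gtrsim H^{2/3}L(\alpha)\alpha^6.
$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:lower} with $n=3$, and among the $\beta_{ij}$ choose $\beta$ with $L(\beta)\beta^3$ largest. The sets $\cX$ and $\cD_{ij}$ lie in $\cL(\alpha^2/4)$, so they are small. By~\eqref{eq:cubicinv} and Lemma~\ref{lem:K3},
$$
\alpha^{12}|\cX|^6\lesssim|\cX|^4H^{-1}\cdot H^{-1/3}\left(L(\beta)\beta^3\right)^2,
$$
which is the required bound.
\end{proof}

To take $n=6$ we need to control $E_6$. We do this by applying Lemma~\ref{lem:grow3} to the autocorrelation of an invariant set.

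\begin{lemma}\label{lem:E6}
If $\cX$ is invariant and $|\cX|\le p/H$, then
$$
E_6(\cX)\lesssim|\cX|^6+|\cX|^7H^{-5/3}.
$$
\end{lemma}

\begin{proof}
Put $X=|\cX|$. Since $E_6(\cX)\le X^7$, we may assume that $X>0$ and $H\ge2^{36}$. The function $f(x)=|\cX\cap(x+\cX)|/X$ is admissible, with
$$
\mu(y)=\frac1{pX}\left|\sum_{u\in\cX}\ep(uy)\right|^2.
$$
We have $\sum_xf(x)=X$, and $\sum_xf(x)^3\lesssim X/H$ by~\eqref{eq:cubicinv}. It suffices to show that
$$
\sum_{x\ne0}f(x)^6\lesssim XH^{-5/3}.
$$
The terms with $f(x)<H^{-2/9}$ contribute at most $H^{-2/3}\sum_xf(x)^3$, which is acceptable.

Let $\alpha\ge H^{-2/9}$ with $\cL(\alpha)$ nonempty. Then $L(\alpha)\ge H\ge16\alpha^{-4}$ and
$$
L(\alpha^2/4)\le4X\alpha^{-2}\le4pH^{-5/9}\le pH^{-1/2}.
$$
So Lemma~\ref{lem:grow3} applies and gives
$$
L(\alpha)\alpha^6\lesssim H^{-2/3}\sum_xf(x)^3\lesssim XH^{-5/3}.
$$
It remains to sum over dyadic values of $\alpha$.
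\end{proof}

\begin{lemma}\label{lem:grow6}
Let $f$ be admissible. Suppose that $\cL(\alpha^2/4)$ is small and $4^5\alpha^{-10}\le L(\alpha)\le p/H$. Then there is $\beta\ge\alpha^2/4$ such that $\cL(\beta)$ is nonempty and
$$
\max\{L(\beta),H^{5/4}\}\,\beta^6\gtrsim H^{17/45}\min\{L(\alpha),H^{5/3}\}^{1/5}L(\alpha)\alpha^{12}.
$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:lower} with $n=6$. Among the $\beta_{ij}$ choose $\beta$ for which $M=\max\{L(\beta),H^{5/4}\}\beta^6$ is largest. By Lemmas~\ref{lem:E6} and~\ref{lem:K6},
$$
\alpha^{60}|\cX|^{12}\lesssim\frac{|\cX|^7}{\min\{|\cX|,H^{5/3}\}}\cdot H^{-17/9}M^5.
$$
Taking fifth roots completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:single}}

From now on $f(x)=H^{-1}\sum_{h\in\cH}\ep(xh)$, which is admissible. By orthogonality,
\begin{equation}\label{eq:orth}
\sum_{x\in\F_p}|f(x)|^{2m}=pH^{-2m}T_m(\cH).
\end{equation}
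Taking $m=1$ and $m=3$, and using Lemma~\ref{lem:T3}, we see that for all $\alpha$,
\begin{equation}\label{eq:base}
L(\alpha)\alpha^2\le pH^{-1}\mand L(\alpha)\alpha^6\lesssim pH^{-2}.
\end{equation}
All three theorems follow from the next estimate.

\begin{lemma}\label{lem:large}
Let $k$ and $H$ be as in Theorem~\ref{thm:energy}. Then, uniformly for $0<\alpha\le1$,
$$
L(\alpha)\alpha^{q_k}\lesssim pH^{-\sigma_k}.
$$
\end{lemma}

\begin{proof}
If $H<p^\varepsilon$, the trivial bound $L(\alpha)\le p$ gives the claim up to a factor $p^{\sigma_k\varepsilon}$. So we may assume that $H\ge p^\varepsilon$ for a fixed $\varepsilon>0$ and that $p$ is large. Any fixed positive power of $H$ then dominates the factors hidden in $\lesssim$.

Set $q_0=6$ and $\sigma_0=2$, so that the case $k=0$ is contained in~\eqref{eq:base}. We argue by induction on $k$. Write $\alpha_i=\alpha^{2^i}$, so that $\alpha^{q_i}=\alpha_i^6$.

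If $\alpha_{k-1}^6\le H^{-32/45}$, the claim follows from the case $k-1$, because $q_k=2q_{k-1}$ and $\sigma_k-\sigma_{k-1}\le32/45$. The claim is also trivial if $\cL(\alpha)$ is empty. We therefore assume that
\begin{equation}\label{eq:assume}
L(\alpha)\ge H\mand\alpha_i^6>H^{-32/45}\quad(0\le i\le k-1).
\end{equation}
For $i\le k-1$ and $\eta\gg\alpha_i$, the bounds~\eqref{eq:base} now give
$$
L(\eta^2/4)\ll pH^{-71/135}\mand L(\eta)\lesssim pH^{-58/45}.
$$
Consequently, for all such $\eta$,
\begin{equation}\label{eq:small}
\cL(\eta^2/4)\text{ is small}\mand L(\eta)\le p/H.
\end{equation}

For $i\ge1$ put $V_i=L(\alpha)H^{\sigma_i-2}$. Then $V_1\ge H^{5/3}$ and $V_{i+1}=H^{32/45}V_i$. We construct numbers $\beta_i$ with
\begin{equation}\label{eq:chain}
\beta_i\gg\alpha_i\mand L(\beta_i)\beta_i^6\gtrsim V_i\alpha_i^6.
\end{equation}
By~\eqref{eq:assume} and~\eqref{eq:small}, Lemma~\ref{lem:grow3} applies at level $\alpha$. It gives $\beta_1\ge\alpha_1/4$ with $L(\beta_1)\beta_1^3\gtrsim V_1\alpha_1^3$, and this implies~\eqref{eq:chain} for $i=1$. If $k=1$, then~\eqref{eq:base} yields $V_1\alpha_1^6\lesssim pH^{-2}$, which is the claim.

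Now let $k\ge2$, and suppose that~\eqref{eq:chain} holds for some $i$ with $1\le i\le k-1$. Write $\beta_i=\lambda\alpha_i$, where $\lambda\gg1$. Then
$$
L(\beta_i)\gtrsim V_i\lambda^{-6}\mand\min\{L(\beta_i),H^{5/3}\}\gtrsim H^{5/3}\lambda^{-6}.
$$
Moreover, by~\eqref{eq:assume},
$$
L(\beta_i)\beta_i^{10}\gtrsim V_i\alpha_i^{10}\ge H^{5/3-32/27}=H^{13/27}.
$$
Together with~\eqref{eq:small}, this shows that Lemma~\ref{lem:grow6} applies at level $\beta_i$. We obtain $\beta_{i+1}\gg\alpha_{i+1}$ such that $\cL(\beta_{i+1})$ is nonempty and
\begin{equation}\label{eq:step}
\begin{split}
\max\{L(\beta_{i+1}),H^{5/4}\}\,\beta_{i+1}^6&\gtrsim H^{17/45+1/3}\lambda^{12-6-6/5}V_i\alpha_i^{12}\\
&\gg V_{i+1}\alpha_{i+1}^6.
\end{split}
\end{equation}

If $i+1\le k-1$, then $V_{i+1}\alpha_{i+1}^6\ge V_i\ge H^{5/3}$ by~\eqref{eq:assume}. Since $\beta_{i+1}\le1$, the maximum in~\eqref{eq:step} must equal $L(\beta_{i+1})$. Thus~\eqref{eq:chain} holds for $i+1$.

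We can therefore continue until $i+1=k$, when~\eqref{eq:step} and~\eqref{eq:base} give
$$
V_k\alpha_k^6\lesssim pH^{-2}+H^{5/4}\beta_k^6.
$$
As $\cL(\beta_k)$ is nonempty, we have $L(\beta_k)\ge H$. The case $k=1$ of the lemma then shows that $\beta_k^{12}\lesssim pH^{-11/3}$. Since $H\le p^{6/17}$,
$$
H^{5/4}\beta_k^6\lesssim p^{1/2}H^{-7/12}\le pH^{-2}.
$$
Hence $V_k\alpha_k^6\lesssim pH^{-2}$, as required.
\end{proof}

To prove Theorem~\ref{thm:single}, let $\Delta=\max_{x\ne0}|f(x)|$. We have to show that
\begin{equation}\label{eq:goal}
\Delta^{q_k}\lesssim pH^{-1-\sigma_k}.
\end{equation}
Since $L(\Delta)\ge H$, this follows from Lemma~\ref{lem:large} if $k=1$ or $H\le p^{6/17}$.

In the remaining case $p^{6/17}<H<p^{1/2}$, the bound for $k=1$ gives $\Delta^{12}\lesssim pH^{-11/3}\le H^{-5/6}$. As $q_k\ge12k$ and $\Delta\le1$, we get
$$
\Delta^{q_k}\le\Delta^{12}\Delta^{12(k-1)}\lesssim pH^{-11/3-5(k-1)/6}.
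$$
This implies~\eqref{eq:goal}, because $5/6>32/45$.

\section{Proof of Theorem~\ref{thm:energy}}

Apply Lemma~\ref{lem:large} to the dyadic values of $\alpha$ in $[1/H,1]$. The points $x$ with $|f(x)|<1/H$ contribute at most $pH^{-q_k}\le pH^{-\sigma_k}$ to the sum below, and so
\begin{equation}\label{eq:moment}
\sum_{x\ne0}|f(x)|^{q_k}\lesssim pH^{-\sigma_k}.
\end{equation}
Since $f(0)=1$, the theorem follows from~\eqref{eq:orth} with $2m=q_k$.

\section{Proof of Theorem~\ref{thm:double}}

For $x\in\F_p$, let $r(x)$ count the pairs $(n,h)\in\cN\times\cH$ with $nh\equiv x\pmod p$. Then $r(0)=0$ and $\sum_xr(x)=NH$. Lemma~\ref{lem:J} states that $\sum_xr(x)^2\lesssim NH\,\Gamma(\cN,\cH)$.

Write $q=q_k$. Since $f(anh)=f(an)$ for $h\in\cH$, the H\"older inequality gives
\begin{align*}
S_a(\cN,\cH)&=\sum_{x\ne0}r(x)|f(ax)|\\
&\le\Bigl(\sum_xr(x)\Bigr)^{1-2/q}\Bigl(\sum_xr(x)^2\Bigr)^{1/q}\Bigl(\sum_{x\ne0}|f(x)|^q\Bigr)^{1/q}.
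\end{align*}
Inserting~\eqref{eq:moment} completes the proof.

\end{document}
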